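\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{times}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\Extend}{\textsc{Extend}}

\title{Approximate Learning of Causal Graphs at Optimal Cost:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the design of cheap interventions for orienting a causal graph on $n$ observed variables, when up to $\eps n^2$ edges may be left unresolved. The underlying combinatorial task is to find a set system that separates, or strongly separates, almost all edges of a given graph. Addanki, McGregor and Musco solved it in quadratic time, for fixed $\eps$ and bounded variable costs, paying about $2$ (respectively $4$) times the cost of the best system that handles every edge.

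We give one short, self-contained proof of both results. It also lowers both factors to $1$ and removes the range of the costs from the running time. The algorithm guesses the optimal solution on a random sample, extends the guess greedily, and drops the most expensive variables from all interventions. The analysis consists of a union bound, Markov's inequality and a double count.
\end{abstract}

\section{Introduction}

Observational data usually leaves the direction of some causal relations undetermined, and settling them takes interventions~\cite{Pearl}. In the \emph{linear cost model} of Kocaoglu, Dimakis and Vishwanath~\cite{KDV}, each variable has a price that is paid whenever an intervention includes it. Given an undirected graph and a limit of $m$ interventions, one looks for the cheapest design that \emph{separates} every edge, meaning that some intervention contains exactly one of its endpoints. If the graph only lists candidate relations and latents may be present, one asks for \emph{strong} separation, in which each endpoint is intervened on at some point without the other.

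Finding the cheapest separating design is NP-hard~\cite{LKDV}. Addanki, McGregor and Musco~\cite{AMM} gave evidence that even a factor $o(\log n)$ is out of reach, and proposed to give up on $\eps n^2$ edges. Their main theorem~\cite[Theorem~4.6]{AMM} concerns costs in $[1,W]$ and $m\ge\eta\log(1/\eps)$, for a constant $\eta>2$. It provides an algorithm that, with probability $1-\delta$, separates all but $\eps n^2$ edges at $2+\exp(-\Omega(m))$ times the optimal cost of separating all edges. The running time is $O(n^2f(W,\eps,\delta))$, where
\begin{equation}\label{eq:f}
f(W,\eps,\delta)=O\!\left(\frac{W}{\eps^2}\log\frac1\eps\,\exp\!\left(O\!\left(\frac{W^2\log^2W}{\eps^6}\log\frac W\eps\,\log\frac{W\log W\log(1/\eps)}{\eps\delta}\right)\right)\right).
\end{equation}
A companion result~\cite[Theorem~5.2]{AMM} gives the factor $4+\exp(-\Omega(m))$ for strong separation.

Their proof has several layers. The algorithm repeatedly removes a nearly independent set of large cost. To find one, it groups the variables by cost, searches for the value of the best independent set, and runs a weighted version of a property tester from~\cite{GGR}. The removal process is analyzed by the submodular chain argument of Lindgren et al.~\cite{LKDV}. Strong separation further needs a contraction step and the algorithm of~\cite{AKMM} for complete graphs. We are not aware of another proof.

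\subsection{Our Results}

We prove both guarantees with a different algorithm, which needs none of these layers. For every $m$ for which a (strongly) separating design exists, it finds with probability $1-\delta$ a design that (strongly) separates all but $\eps n^2$ edges and costs \emph{no more than the optimum}. It accepts arbitrary nonnegative costs and runs in time
\[
n^2\cdot\exp\bigl(O(\eps^{-4})\bigr)\cdot\log(2/\delta).
\]
Theorems~\ref{thm:main} and~\ref{thm:strong} give the precise statements. They contain the guarantees of Theorems~4.6 and~5.2 of~\cite{AMM}. We do not reanalyze the particular algorithms of that paper, and our proofs use none of its results.

The simplification comes from comparing with the optimum one variable at a time. We show that all but $O(\eps n)$ variables take part in no more interventions than they do in the optimal design. The exceptions cannot be identified, but it is enough to drop the same number of most expensive variables, and this affects only $O(\eps n^2)$ edges. The costs enter only in this last step. The argument is also indifferent to which kind of separation is required.

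\subsection{Other Related Work}

Separating systems in experiment design are studied by Hyttinen, Eberhardt and Hoyer~\cite{HEH}. Constant factor approximations that handle every edge are known for chordal graphs~\cite{LKDV} and, under strong separation, for complete graphs~\cite{AKMM}.

Our tools are familiar from dense optimization problems. Trying all labelings of a small sample is the exhaustive sampling method of Arora, Karger and Karpinski~\cite{AKK} and Goldreich, Goldwasser and Ron~\cite{GGR}. Lists of colors that remain feasible given a colored sample are used by Alon and Krivelevich~\cite{AK}. Greedy completion appears in Mathieu and Schudy~\cite{MS} and, together with shrinking lists, in Manurangsi and Moshkovitz~\cite{MM}. Lemma~\ref{lem:sample} is a standard estimate of this kind; compare the free game algorithm of~\cite{AIM}. Two further ideas are adapted from~\cite{AMM}: splitting the variables into equal blocks when $m$ is large, and spending part of the error allowance on the most expensive variables. What we add is the greedy rule of Algorithm~\ref{alg:extend} and its comparison with the optimum in Lemma~\ref{lem:cost}.

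\section{Preliminaries}

\noindent\textbf{Graphs.} The input is a simple undirected graph $G=(V,E)$ whose $n\ge1$ nodes are the observed variables. We write $\Gamma(v)$ for the set of neighbors of $v$. Like the two theorems of~\cite{AMM}, our results are statements about set systems on this graph. The causal model that motivates them is described in~\cite[Section~2]{AMM} and plays no part in the proofs.

\smallskip
\noindent\textbf{Intervention Sets.} A family $S_1,\dots,S_m\subseteq V$ of $m\ge1$ interventions is recorded as a matrix $L\in\{0,1\}^{n\times m}$. Its row $L(v)$ has a $1$ in position $i$ exactly when $v\in S_i$. The \emph{weight} $\norm{x}$ of a binary vector $x$ is its number of ones. Empty interventions are allowed, so a matrix with fewer than $m$ columns is understood to be padded with zero columns, which need not be written out.

\smallskip
\noindent\textbf{Cost Model.} Each node has a cost $C(v)\ge0$, and
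\[
C(L)=\sum_{v\in V}C(v)\,\norm{L(v)}.
\]
Arithmetic on costs and drawing a uniformly random node take unit time. Throughout, $\eps,\delta\in(0,1)$, $\log$ has base $2$, and
\[
k=\lceil 3/\eps\rceil .
\]

\section{Separating Set Systems}\label{sec:ss}

We phrase the definitions of~\cite[Section~3]{AMM} so that both kinds of separation can be treated together.

\begin{definition}[Clash]
Vectors $x,y\in\{0,1\}^m$ \emph{clash} in the plain sense if $x=y$. They clash in the strong sense if $x\le y$ or $y\le x$ coordinatewise. A matrix $L$ \emph{violates} an edge $uv$ if $L(u)$ and $L(v)$ clash.
\end{definition}

\begin{definition}[Separating Matrices]
A matrix is \emph{separating} for $G$ if it violates no edge in the plain sense, and \emph{$\eps$-separating} if it violates fewer than $\eps n^2$ edges in that sense. The strong sense defines \emph{strongly separating} and \emph{$\eps$-strongly separating} matrices in the same way.
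\end{definition}

Fix either sense. All claims and lemmas below hold for both.

To \emph{split $V$ into $r$ blocks} is to partition it into $r$ possibly empty sets of size at most $\lceil n/r\rceil$. Each node then has fewer than $n/r$ neighbors in its own block, so fewer than $n^2/(2r)$ edges lie inside blocks. We first use this to reduce the number of columns to at most $k$.

\begin{lemma}\label{lem:columns}
Split $V$ into $k$ blocks, and obtain $G'$ from $G$ by deleting the edges inside blocks. If $L^*$ violates no edge of $G$, then some matrix $M$ with $k$ columns violates no edge of $G'$ and has $C(M)\le C(L^*)$.
\end{lemma}

\begin{proof}
For $v$ in block $i$, let $M(v)$ be zero if $L^*(v)$ is zero, and the $i$th unit vector otherwise. No weight increases. An edge of $G'$ joins different blocks. If neither of its rows in $L^*$ is zero, it receives two distinct unit vectors, and these do not clash. A zero row at an endpoint can occur only in the plain sense, and then the other row is nonzero in both $L^*$ and $M$.
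\end{proof}

\noindent\textbf{A Default Matrix.} Blocks also give a valid answer when cost is ignored. Suppose $m\ge2\log(1/\eps)$, and put $j=\lfloor\log(1/\eps)\rfloor$. Split $V$ into $2^j>1/(2\eps)$ blocks indexed by $z\in\{0,1\}^j$, and give the nodes of block $z$ the row $(z,\mathbf 1-z)$. Different blocks get distinct rows of equal weight, which do not clash. So this \emph{default matrix} violates fewer than $\eps n^2$ edges.

\section{Observable Graph Recovery}\label{sec:graph}

When $G$ is the skeleton of the observable causal graph, each separated edge can be oriented by an independence test~\cite[Claim~4.1]{AMM}. We therefore want a cheap $\eps$-separating matrix. Algorithm~\ref{alg:main} draws a sample, tries every assignment of rows to it, and passes each one to a greedy routine.

\begin{algorithm}[H]
\caption{\textsc{Sample-and-Extend}$(G,C,m,\eps,\delta)$}\label{alg:main}
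\begin{algorithmic}[1]
\State If $m>k$, replace $G$ by the graph $G'$ of Lemma~\ref{lem:columns}, and replace $m$ by $k$.
\State Set $\beta=1/(4k^2)$ and $t=\lceil\beta^{-1}\ln(2^m/\beta)\rceil$.
\For{each of $\lceil\log(1/\delta)\rceil$ rounds}
\State Draw $s_1,\dots,s_t\in V$ independently and uniformly.
\State Run $\Extend(s,y)$ for every sequence $y=(y_1,\dots,y_t)$ of vectors in $\{0,1\}^m$.
\EndFor
\State Return the cheapest matrix produced. If there is none, return the default matrix if it is defined for the input, and otherwise report failure.
\end{algorithmic}
\end{algorithm}

\subsection{Extending a Labeled Sample}

In this subsection, $G$ and $m$ have their values after line~1 of Algorithm~\ref{alg:main}. The routine \Extend{} uses the labeled sample only to form a list of permitted rows for each node. It then gives each node the lightest permitted row that creates few violations.

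\begin{algorithm}[H]
\caption{$\Extend(s,y)$}\label{alg:extend}
\begin{algorithmic}[1]
\State For each node $v$, let $\Lambda(v)$ be the set of $x\in\{0,1\}^m$ that clash with no $y_i$ for which $s_i\in\Gamma(v)$.
\State Start with every row of $L$ blank.
\For{each node $v$, in any order}
\State Call $x\in\Lambda(v)$ \emph{available} if it clashes with the rows of at most $n/k$ already filled neighbors of $v$.
\State If some vector is available, fill $L(v)$ with one of least weight and set $p(v)=C(v)\norm{L(v)}$. Otherwise leave $L(v)$ blank and set $p(v)=\infty$.
\EndFor
\State Let $Z$ consist of $\lfloor n/k\rfloor$ nodes with the largest values of $p$. Set $L(v)=0$ for all $v\in Z$.
\State Return $L$ if no row is blank. Otherwise return nothing.
\end{algorithmic}
\end{algorithm}

The number of violations is small by construction, whatever the sample and its labels.

\begin{claim}\label{cl:few}
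Any matrix returned by \Extend{} violates at most $2n^2/k$ edges.
\end{claim}

\begin{proof}
At most $n^2/k$ edges meet $Z$. Count every other violated edge at the endpoint that was filled later. By line~4, each node is counted at most $n/k$ times.
\end{proof}

To bound the cost, fix a matrix $M\in\{0,1\}^{n\times m}$ that violates no edge, and consider the \emph{correct labels} $y_i=M(s_i)$. With these labels, $M(u)\in\Lambda(u)$ for every node $u$. Define
\[
d(u,x)=\bigl|\{v\in\Gamma(u): x\text{ clashes with }M(v)\}\bigr|,
\qquad
D(u)=\max_{x\in\Lambda(u)}d(u,x).
\]
A vector that clashes with $M$ at many neighbors of $u$ is likely to be struck from the list of $u$, so $D(u)$ is usually small.

\begin{lemma}\label{lem:sample}
With probability at least $1/2$ over the sample, $\sum_u D(u)\le n^2/k^2$.
\end{lemma}

\begin{proof}
A vector $x$ lies in $\Lambda(u)$ exactly when the sample misses the $d(u,x)$ nodes counted above. This has probability $(1-d(u,x)/n)^t$. A union bound over the vectors with $d(u,x)>\beta n$ gives
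\[
\Pr[D(u)>\beta n]\le 2^m e^{-\beta t}\le\beta .
\]
Since $D(u)\le n$, it follows that $\mathbb E[D(u)]\le2\beta n$. By Markov's inequality, $\sum_uD(u)\le4\beta n^2=n^2/k^2$ with probability at least $1/2$.
\end{proof}

Thus rows taken from the lists rarely clash with the rows that $M$ gives to neighbors. The key step is to read this from the neighbor's side: for most nodes $v$, the row $M(v)$ stays available no matter what the greedy pass has chosen.

\begin{lemma}\label{lem:cost}
If $\sum_uD(u)\le n^2/k^2$, then \Extend{} with the correct labels returns a matrix of cost at most $C(M)$.
\end{lemma}

\begin{proof}
Consider $L$ at the end of the loop, before line~7. Let $B$ be the set of nodes $v$ such that $M(v)$ clashes with $L(u)$ for more than $n/k$ filled neighbors $u$ of $v$. Count the ordered pairs $(u,v)$ of adjacent nodes for which $L(u)$ is filled and clashes with $M(v)$, first by $v$ and then by $u$. Every filled row $L(u)$ lies in $\Lambda(u)$, so
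\[
|B|\cdot\frac nk\;\le\sum_{u\text{ filled}}d(u,L(u))\;\le\;\sum_uD(u)\;\le\;\frac{n^2}{k^2}.
\]
Hence $|B|\le\lfloor n/k\rfloor=|Z|$.

Let $v\notin B$. We have $M(v)\in\Lambda(v)$, and filled rows do not change during the loop. So $M(v)$ was available when $v$ was processed, and $p(v)\le C(v)\norm{M(v)}$. Since $Z$ holds the largest values of $p$ and $|Z|\ge|B|$,
\[
\sum_{v\notin Z}p(v)\;\le\;\sum_{v\notin B}p(v)\;\le\;C(M).
\]
In particular the left side is finite, so every blank row belongs to $Z$. A matrix is therefore returned, and its cost is the left side.
\end{proof}

\subsection{Approximation Guarantee}

We now combine these facts. Here $G$ and $m$ again denote the original input.

\begin{theorem}\label{thm:main}
Run Algorithm~\ref{alg:main} with clashes in the plain sense.
\begin{enumerate}
\item[(i)] Any matrix it returns is $\eps$-separating for $G$. If $m\ge2\log(1/\eps)$, it always returns one.
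\item[(ii)] Suppose $G$ has a separating matrix with $m$ columns, and let $L^*$ be one of minimum cost. With probability at least $1-\delta$, the algorithm returns a matrix $L_\eps$ with $C(L_\eps)\le C(L^*)$.
\item[(iii)] It runs in time $n^2\exp(O(\eps^{-4}))\log(2/\delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Line~1 deletes fewer than $n^2/(2k)$ edges. By Claim~\ref{cl:few}, a matrix produced by \Extend{} violates fewer than $3n^2/k\le\eps n^2$ edges of the original graph. The default matrix was checked in Section~\ref{sec:ss}.

(ii) Take $M=L^*$ if $m\le k$, and otherwise take $M$ from Lemma~\ref{lem:columns}. Every round tries the correct labels for $M$. By Lemmas~\ref{lem:sample} and~\ref{lem:cost}, it produces a matrix of cost at most $C(M)\le C(L^*)$ with probability at least $1/2$. The rounds are independent, so all of them fail with probability at most $\delta$.

(iii) After line~1 there are $\ell=\min\{m,k\}$ columns, and $t=O(k^2(\ell+\log k))=O(k^3)$. One call to \Extend{} takes time $O(n2^\ell\ell t)$ for the lists, $O(n^22^\ell\ell)$ for the loop, and $O(n\log n)$ to find $Z$. There are $2^{\ell t}\lceil\log(1/\delta)\rceil$ calls, and $\ell t=O(k^4)$.
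\end{proof}

\paragraph{Remark.} The bound in (iii) is within $O(n^2f(W,\eps,\delta))$. As usual we read each logarithm in~\eqref{eq:f} as being at least $1$, since the expression otherwise degenerates at $W=1$. Its exponent is then at least a constant times $\eps^{-6}\log(2/\delta)$. When $m=O(\log(2/\eps))$, the count above improves our exponent to $O(\eps^{-2}\log^2(2/\eps))$.

\section{Ancestral Graph Recovery}

In the second setting of~\cite{AMM}, the input is an undirected supergraph $H$ of the observable graph, and the goal is a cheap $\eps$-strongly separating matrix for $H$. No further argument is needed.

\begin{theorem}\label{thm:strong}
Run Algorithm~\ref{alg:main} on $H$ with clashes in the strong sense. It takes time $n^2\exp(O(\eps^{-4}))\log(2/\delta)$. Any matrix it returns is $\eps$-strongly separating for $H$, and it always returns one if $m\ge2\log(1/\eps)$. If $H$ has a strongly separating matrix with $m$ columns and $L^*$ is one of minimum cost, then with probability at least $1-\delta$ the algorithm returns a matrix $L_\eps$ with $C(L_\eps)\le C(L^*)$.
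\end{theorem}

\begin{proof}
Lemma~\ref{lem:columns} and the default matrix were verified for both senses. The rest of the proof of Theorem~\ref{thm:main} uses only that clashing is a symmetric relation, testable in time linear in the number of columns.
\end{proof}

\section{Open Questions}

Our sample has size roughly $\eps^{-2}$ times the number of columns, because the double count in Lemma~\ref{lem:cost} loses a factor $k$. Would a factor of roughly $\eps^{-1}$ suffice? Trying all $n^t$ samples makes the algorithm deterministic and still polynomial for fixed $\eps$. It would be nice to have an equally simple deterministic algorithm that runs in quadratic time.

An error of $\eps n^2$ is informative only for dense graphs. For hyperfinite graphs of maximum degree $\Delta$, separate algorithms in~\cite{AMM} achieve error $\eps n\Delta$. We have not addressed those results, nor the question raised there of achieving error $\eps|E|$ on general sparse graphs.

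\begin{thebibliography}{99}

\bibitem{AIM} S.~Aaronson, R.~Impagliazzo and D.~Moshkovitz. AM with multiple Merlins. In \emph{CCC}, 2014.

\bibitem{AKMM} R.~Addanki, S.~P.~Kasiviswanathan, A.~McGregor and C.~Musco. Efficient intervention design for causal discovery with latents. In \emph{ICML}, 2020. arXiv:2005.11736.

\bibitem{AMM} R.~Addanki, A.~McGregor and C.~Musco. Intervention efficient algorithms for approximate learning of causal graphs. arXiv:2012.13976, 2020.

\bibitem{AK} N.~Alon and M.~Krivelevich. Testing $k$-colorability. \emph{SIAM Journal on Discrete Mathematics}, 15(2), 2002.

\bibitem{AKK} S.~Arora, D.~Karger and M.~Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. In \emph{STOC}, 1995.

\bibitem{GGR} O.~Goldreich, S.~Goldwasser and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4), 1998.

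\bibitem{HEH} A.~Hyttinen, F.~Eberhardt and P.~O.~Hoyer. Experiment selection for causal discovery. \emph{Journal of Machine Learning Research}, 14, 2013.

\bibitem{KDV} M.~Kocaoglu, A.~G.~Dimakis and S.~Vishwanath. Cost-optimal learning of causal graphs. In \emph{ICML}, 2017. arXiv:1703.02645.

\bibitem{LKDV} E.~M.~Lindgren, M.~Kocaoglu, A.~G.~Dimakis and S.~Vishwanath. Experimental design for cost-aware learning of causal graphs. In \emph{NeurIPS}, 2018. arXiv:1810.11867.

\bibitem{MM} P.~Manurangsi and D.~Moshkovitz. Approximating dense Max 2-CSPs. In \emph{APPROX}, 2015. arXiv:1507.08348.

\bibitem{MS} C.~Mathieu and W.~Schudy. Yet another algorithm for dense max cut: go greedy. In \emph{SODA}, 2008.

\bibitem{Pearl} J.~Pearl. \emph{Causality: Models, Reasoning, and Inference}. Cambridge University Press, second edition, 2009.

\end{thebibliography}

\end{document}
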